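# Weighted bounds imply two-weight commutator bounds on every basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi, Martell, Moen, Stachura and Torres showed that weighted bounds for an operator imply one-weight bounds for its commutators with exponentially integrable BMO symbols. From the same hypothesis we prove two-weight bounds for commutators of every order. The result holds on any measure space with any basis of sets, for multilinear operators, and for quasi-Banach exponents. Exponential integrability is replaced by a Dini condition, which we show is exactly sharp on $L^2$. In particular, Bloom's inequality follows from scalar weighted bounds in the product, flag and Zygmund settings. We also show that, on a general basis, scalar weights control $2\times2$ matrix weights but not $3\times3$ matrix weights.

## 1. Introduction

Let $(X,\mu)$ be a $\sigma$-finite measure space. A *basis* $\mathscr B$ is any nonempty family of sets of finite positive measure. A *weight* is a measurable function $X\to(0,\infty)$. Write $f_B$ for the average of $f$ on $B$, and $\langle f\rangle_{r,B}=((|f|^r)_B)^{1/r}$.

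Fix $0<p,q,\alpha,\beta<\infty$. For $\eta\ge1$ put
$$[w]_\eta=\sup_{B\in\mathscr B}\langle w\rangle_{\eta\alpha,B}\langle w^{-1}\rangle_{\eta\beta,B},\qquad [w]=[w]_1 .$$
With $\theta=\alpha$ and $s=1+\alpha/\beta$, we have $[w]_\eta^{\eta\theta}=[w^{\eta\theta}]_{A_{s,\mathscr B}}$. Our only hypothesis on the linear operator $T$ is that of [1]: for some nondecreasing $\phi$,
$$\|w\,Tf\|_q\le\phi([w])\,\|wf\|_p\qquad\text{whenever }[w]<\infty. \tag{H}$$
For $\mathbf b=(b_1,\dots,b_k)$ let
$$T_{\mathbf b}f(x)=T\Big(f\prod_{i=1}^k\big(b_i(x)-b_i\big)\Big)(x).$$
We write $T_b^k$ when all $b_i$ equal $b$.

### 1.1. Previous results

The main theorem of [1] extends the Cauchy integral trick of Coifman, Rochberg and Weiss [2]. With $\Gamma=\max(\alpha,\beta)$, it states that for $p,q\ge1$ and $\eta>1$, (H) implies
$$\|w\,T_b^kf\|_q\le k!\,\big(\eta'\Gamma\|b\|_{\mathcal{BMO}}\big)^k\,\phi\big(4^{1/(\eta'\Gamma)}[w]_\eta\big)\,\|wf\|_p. \tag{1}$$
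Here $\|b\|_{\mathcal{BMO}}$ is the least $\lambda$ such that $(e^{|b-b_B|/\lambda})_B\le2$ for all $B$. Thus the weight is the same on both sides, and the symbol is exponentially integrable.

Two-weight estimates go back to Bloom [3]. Using the structure of the operator, they have been proved for Calderón–Zygmund and more general sparsely dominated operators [4, 5], for bi-parameter singular integrals [6, 7], and for multilinear singular integrals [8, 9]. Isralowitz, Pott and Treil [10] treat arbitrary operators, but assume *matrix*-weighted bounds.

The strongest abstract result I know is due to Laukkarinen and Lorist [11]. For cubes in $\mathbb R^d$, $p=q$ and the class $A_p$, they show that (H) implies sparse domination, hence convex body domination, hence sparse bounds for commutators. They point out that Bloom estimates follow, as do bounds for matrix weights of every size. This route depends on one-parameter geometry. The usual sparse domination fails already for the strong, flag and Zygmund maximal functions [12, 13].

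### 1.2. New results

For a kernel $K\ge0$ on $X\times X$ put
$$\{K\}_\eta=\sup_{B\in\mathscr B}\big\langle\, x\mapsto\langle K(x,\cdot)\rangle_{\eta\beta,B}\big\rangle_{\eta\alpha,B},\qquad \{K\}=\{K\}_1 .$$
Thus $[w]_\eta=\{w(x)/w(y)\}_\eta$.

A *gauge* is a continuous nondecreasing $\Phi:[1,\infty)\to[1,\infty)$ with $\Phi(1)=1$ and $\Phi(st)\le\Phi(s)\Phi(t)$. Examples are $t^\varepsilon$ and $(1+\log t)^N$. Set
$$\tau=\min(1,q),\qquad J_\Phi=\Big(1+\int_1^\infty\frac{dt}{t\,\Phi(t)^\tau}\Big)^{1/\tau}.$$
Given measurable functions $b_i$ and weights $\nu_i$, define
$$\rho_i(x,y)=\max(\nu_i(x),\nu_i(y))+|b_i(x)-b_i(y)|,\qquad D_i(x,y)=\frac{\rho_i(x,y)}{\sqrt{\nu_i(x)\nu_i(y)}}\ge1 .$$

**Theorem 1.** *Let $\mathscr B$ be any basis, let $T$ satisfy (H), and let $\Phi$ be a gauge with $J_\Phi<\infty$. Let $v,\nu_1,\dots,\nu_k$ be weights and $u=v\nu_1\cdots\nu_k$. If*
$$M=\Big\{\frac{v(x)}{u(y)}\prod_{i=1}^k\rho_i(x,y)\,\Phi(D_i(x,y))\Big\}<\infty,$$
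*then*
$$\|v\,T_{\mathbf b}f\|_q\le (C_qJ_\Phi)^k\,\phi(M)\,\|uf\|_p .$$

This contains (1), up to a factor $C^k$ (see §3.2). A convenient special case is the following.

**Corollary 2.** *Assume (H). Let $\eta>1$, and suppose that*
$$A=\max([u]_\eta,[v]_\eta),\qquad \mathcal N_\eta=\big\{v(x)\,|b(x)-b(y)|^k/u(y)\big\}_\eta$$
*are finite. Then, with $C=C(\alpha,\beta,q,k)$,*
$$\|v\,T_b^kf\|_q\le C(\eta'+\log A)^{k/\tau}\,\frac{\phi(CA)}{A}\,\mathcal N_\eta\,\|uf\|_p .$$

Call $\mathscr B$ *divisible* if there is $c>0$ such that every $B\in\mathscr B$ has successively finer finite partitions $\{B\}=\mathcal P_0,\mathcal P_1,\dots$ into members of $\mathscr B$ with two properties. Each cell has at least $c$ times the measure of its parent, and the cells generate the $\sigma$-algebra of $B$. Null sets are ignored.

Cubes, products of cubes and flag rectangles are divisible: bisect every side. So are the Zygmund rectangles $I_1\times I_2\times I_3$ with $|I_3|=|I_1||I_2|$: halve $I_1$ and $I_2$, and quarter $I_3$.

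Let $G_B(\nu)=\exp((\log\nu)_B)$. We write $\nu\in A_\infty$ if $\nu_B\le CG_B(\nu)<\infty$ for all $B\in\mathscr B$, and we set
$$\|b\|_{BMO(\nu)}=\sup_B\,\langle b-b_B\rangle_{1,B}/\nu_B.$$

**Theorem 3 (Bloom's inequality).** *Let $\mathscr B$ be divisible, let $T$ satisfy (H), and let $[u],[v]<\infty$. Let $\vartheta_i\ge0$ have sum $1$, and assume $\nu_i=(u/v)^{\vartheta_i}\in A_\infty$. Then*
$$\|v\,T_{\mathbf b}f\|_q\lesssim\prod_{i=1}^k\|b_i\|_{BMO(\nu_i)}\;\|uf\|_p .$$
*The $A_\infty$ assumption is automatic if $1/\alpha+1/\beta\le1$. This covers $A_p$, $A_{p,q}$ with $p\le q$, and the limited-range classes.*

Theorem 3 applies, for instance, to the Zygmund singular integrals of Fefferman and Pipher [14] and to the flag Calderón–Zygmund operators of Foster, Li and Martikainen [15]. Its only input is their boundedness on $L^p(w)$ for the $A_p$ weights of the corresponding basis. For cubes, $p=q$ and the class $A_p$, Theorem 3 is essentially contained in [11]. Multilinear versions of Theorems 1 and 3 are stated and proved in §3 and §4.

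Next we turn to sharpness, with $p=q=\alpha=\beta=2$. The averaging operators $f\mapsto f_B1_B$ satisfy (H) with $\phi(t)=t$. Their $k$-th commutators have rank at most $k+1$, so the operator and Hilbert–Schmidt norms are comparable. Hence $\mathcal N_1<\infty$ is necessary for any bound that depends on $T$ only through $\phi$. The extra factor $\Phi$ in Theorem 1 is also optimal.

**Theorem 4.** *Let $p=q=\alpha=\beta=2$, $k=1$ and $u=v=\nu_1=1$. For every gauge with $J_\Phi=\infty$ there are a basis, an operator $T$ satisfying (H) with $\phi(t)=Ct^2$, and a real symbol $b$ with $M\le\sqrt3$, such that $[b,T]$ is unbounded on $L^2$.*

For example, if $T$ satisfies the $A_2$ bounds of an arbitrary basis, then $[b,T]$ is bounded on $L^2$ as soon as, for some $\delta>0$,
$$\sup_B\big(|b-b_B|^2\log^{2+\delta}(e+|b-b_B|)\big)_B<\infty .$$
This fails for $\delta=0$. So the class $\exp L$ in [1] improves to $L^2\log^{2+\delta}L$, but not to $L^2\log^2L$.

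Finally, the matrix-weight conclusion of [11] does not extend to general bases. For measurable $V:X\to GL_n(\mathbb C)$, put $[V]_\eta=\{\|V(x)V(y)^{-1}\|\}_\eta$.

**Theorem 5.** *Let $T$ be scalar-valued and act componentwise.*

*(a) If $n=2$, $\eta>1$ and $[V]_\eta<\infty$, then (H) implies $\|VT\vec f\|_q\lesssim\|V\vec f\|_p$ on every basis.*

*(b) For $n=3$, $p=q=\alpha=\beta=2$ and any $1<\eta<9/8$, this implication is false.*

**Conventions.** The domain of $T$ is a vector space of measurable functions that is stable under multiplication by bounded measurable functions, such as $L_c^\infty$. The function $Tf$ may be Banach-valued, so linearizable operators are included.

We prove the estimates for those $f$ in the domain that vanish outside one of the sets
$$Y_N=\{x:\ |b_i(x)|\le N,\ 1/N\le\nu_i(x)\le N\text{ for all }i\}.$$
For such $f$, the commutator is defined algebraically. The estimates then extend by density. In Theorem 5 we likewise take $\vec f$ supported where $V$ and $V^{-1}$ are bounded.

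## 2. A decomposition on the upper half-plane

The idea is to view $(b(x),\nu(x))$ as a point of the hyperbolic plane. The Cauchy integral is replaced by the identity in Lemma 6, which involves neither $T$ nor $\mathscr B$.

Let $\mathbb H=\mathbb R\times(0,\infty)$. For $z=(a,t)$ and $z'=(a',t')$ set
$$\rho(z,z')=\max(t,t')+|a-a'|,\qquad D(z,z')=\frac{\rho(z,z')}{\sqrt{tt'}} .$$
Since $t'\max(t,t'')\le\max(t,t')\max(t',t'')$, we have $t'\rho(z,z'')\le\rho(z,z')\rho(z',z'')$. Therefore
$$D(z,z)=1,\qquad D(z,z'')\le D(z,z')\,D(z',z''). \tag{2}$$
Put $\Omega(t)=t\Phi(t)$. Call $g:\mathbb H\to(0,\infty)$ *admissible* if $g(z)\le\Omega(D(z,z'))\,g(z')$ for all $z,z'$. Admissible functions are continuous.

**Lemma 6.** *There are countably many admissible functions $g_\kappa$, numbers $c_\kappa>0$, and Borel functions $e_{\kappa,n},e'_{\kappa,n}:\mathbb H\to[-1,1]$ such that*
$$\frac{a-a'}{\sqrt{tt'}}=\sum_\kappa c_\kappa\frac{g_\kappa(z)}{g_\kappa(z')}\sum_ne_{\kappa,n}(z)\,e'_{\kappa,n}(z'), \tag{3}$$
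*and:*

1. *On each compact subset of $\mathbb H^2$, all but finitely many terms vanish identically.*
2. *For fixed $\kappa$, the sets $\{e_{\kappa,n}\ne0\}$ are pairwise disjoint, and so are the sets $\{e'_{\kappa,n}\neq0\}$.*
3. *$\sum_\kappa c_\kappa^\tau\le CJ_\Phi^\tau$, with $C$ absolute.*

*Proof.* **Step 1: a Whitney decomposition.** For $j\in\mathbb Z$ let
$$U_j=\big\{(z,z'):\ t,t'\le2^j,\ \ |\lfloor2^{-j}a\rfloor-\lfloor2^{-j}a'\rfloor|\le1\big\}.$$
These sets increase with $j$, and $\{\rho\le2^j\}\subset U_j\subset\{\rho\le3\cdot2^j\}$. Hence the sets $U_{j+1}\setminus U_j$ partition $\mathbb H^2$. Writing $\ell=2^{j+1}$, on $U_{j+1}\setminus U_j$ we have
$$t,t'\le\ell,\qquad \ell/2<\rho\le3\ell. \tag{4}$$
This set is a disjoint union of products $P_{j,n,h}\times P_{j,n',h'}$ with $|n-n'|\le3$ and $h,h'\in\{0,1\}$, where
$$P_{j,n,h}=[n2^j,(n+1)2^j)\times(h2^j,(h+1)2^j].$$

On each such product put $\lambda=\log_2(\ell/t)\ge0$ and $\lambda'=\log_2(\ell/t')\ge0$. Split the product further, for $L=1,2,4,\dots$, into pieces of the two shapes
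$$\{L-1\le\lambda<2L-1\}\times\{\lambda'<2L-1\},\qquad \{\lambda<L-1\}\times\{L-1\le\lambda'<2L-1\}.$$
Discard empty pieces. We obtain a locally finite partition of $\mathbb H^2$ into product sets $R=E_R\times F_R$, each with a scale $\ell_R$.

Put two pieces in the same *class* if they have the same $L$, the same shape, and the same values of
$$j\bmod 6L,\qquad n\bmod5,\qquad n'-n,\qquad h,\qquad h'.$$
For each $L$ there are at most $1680L$ classes.

Fix a class. Points of $E_R\cup F_R$ have heights in $(2^{-2L}\ell_R,\ell_R]$. Heights in pieces of different scales therefore differ by a factor of at least $2^{4L}$. Distinct pieces of the same scale have different $n$ and different $n'$. So the sets $E_R$ of the class are pairwise disjoint, and so are the sets $F_R$.

**Step 2: one admissible function for the whole class.** We use a multiplicative form of McShane's extension formula. Writing $t_\zeta$ for the height of $\zeta$, define
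$$g(z)=\inf_{R\text{ in the class}}\ \inf_{\zeta\in F_R}\ \sqrt{t_\zeta/\ell_R}\;\Omega(D(z,\zeta)).$$
Then $2^{-L}\le g<\infty$. The function $g$ is admissible by (2), since $\Omega$ is increasing and submultiplicative.

Let $\Phi_L=\Phi(\max(1,2^{(L-3)/2}))$. We claim that
$$g(z')\le\sqrt{t'/\ell_R}\quad(z'\in F_R),\qquad g(z)\ge\tfrac12\Phi_L\sqrt{\ell_R/t}\quad(z\in E_R). \tag{5}$$
For the first bound take $\zeta=z'$. For the second, let $z\in E_R$ and $\zeta\in F_{\tilde R}$, with $\tilde R$ in the class.

Suppose first that $\ell_{\tilde R}=\ell_R=\ell$. Then $\rho(z,\zeta)\ge\ell/2$. If $\tilde R=R$, this is (4). Otherwise it holds because $|n-\tilde n'|\ge5-3=2$. Hence
$$D(z,\zeta)\ge\frac{\ell}{2\sqrt{tt_\zeta}},\qquad\text{that is,}\qquad \sqrt{t_\zeta/\ell}\;D(z,\zeta)\ge\tfrac12\sqrt{\ell/t}.$$
The two pieces have the same shape, so one of $t,t_\zeta$ is at most $2^{1-L}\ell$. Thus also $D(z,\zeta)\ge2^{(L-3)/2}$.

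Suppose next that $\ell_{\tilde R}\ne\ell_R$. The separation of heights gives $D(z,\zeta)\ge2^{2L}$, and so
$$\sqrt{t_\zeta/\ell_{\tilde R}}\;D(z,\zeta)\ge2^L\ge\sqrt{\ell_R/t}.$$
In both cases $\Phi(D(z,\zeta))\ge\Phi_L$. This proves (5).

**Step 3: the identity.** Set $c=4/\Phi_L$. By (5), the functions
$$A_R(z)=1_{E_R}(z)\frac{2\sqrt{\ell_R/t}}{c\,g(z)},\qquad A'_R(z')=1_{F_R}(z')\,g(z')\sqrt{\ell_R/t'}$$
take values in $[0,1]$. With $a_R=n2^j$, we have
$$1_R(z,z')\,\frac{a-a'}{\sqrt{tt'}}=c\,\frac{g(z)}{g(z')}\,A_R(z)A'_R(z')\Big(\frac{a-a_R}{2\ell_R}-\frac{a'-a_R}{2\ell_R}\Big).$$
Both fractions in the bracket have modulus at most $1$ on $R$. Summing over all $R$ gives (3), with two indices $\kappa$ for each class, and with properties 1 and 2.

For $L\ge8$ we have $(L-3)/2\ge L/4$, so
$$L\,\Phi_L^{-\tau}\le\frac8{\log2}\int_{2^{L/8}}^{2^{L/4}}\frac{dt}{t\,\Phi(t)^\tau}.$$
Since $L$ runs over powers of two, $\sum_\kappa c_\kappa^\tau\le C\sum_LL\Phi_L^{-\tau}\le CJ_\Phi^\tau$. ∎

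## 3. Proof of Theorem 1 and its consequences

### 3.1. The multilinear theorem

Fix exponents $q,p_1,\dots,p_m,r_0,\dots,r_m\in(0,\infty)$. For a kernel $K(x_0,\dots,x_m)$, let $\{K\}_\eta$ be the supremum over $B$ of its mixed norm in $L^{\eta r_0}_{x_0}L^{\eta r_1}_{x_1}\cdots L^{\eta r_m}_{x_m}$, with normalized measure on each copy of $B$. Put
$$[\vec w]=\Big\{\prod_{l=1}^m\frac{w_l(x_0)}{w_l(x_l)}\Big\}=\sup_B\,\langle w_1\cdots w_m\rangle_{r_0,B}\prod_{l=1}^m\langle w_l^{-1}\rangle_{r_l,B}.$$
This includes the classes $A_{\mathbf P}$ and $A_{\mathbf P,\mathbf R}$ used in [1]. Let $T$ be $m$-linear and satisfy
$$\|w_1\cdots w_m\,T\vec f\|_q\le\phi([\vec w])\prod_l\|w_lf_l\|_{p_l}\qquad\text{whenever }[\vec w]<\infty. \tag{H$'$}$$
Partition $\{1,\dots,k\}$ into sets $I_1,\dots,I_m$, possibly empty. Let $T_{\mathbf b}$ be the iterated commutator in which $b_i$ acts in the $l$-th slot when $i\in I_l$.

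Given weights $v_l$ and $\nu_i$, write $\nu_I=\prod_{i\in I}\nu_i$, $v=v_1\cdots v_m$ and $u_l=v_l\nu_{I_l}$. Define
$$K_0=v(x_0)\prod_{l=1}^m\Big(\frac1{u_l(x_l)}\prod_{i\in I_l}\rho_i(x_0,x_l)\Big),\qquad M=\Big\{K_0\prod_{l=1}^m\prod_{i\in I_l}\Phi(D_i(x_0,x_l))\Big\}.$$

**Theorem 1′.** *If (H′) holds and $M,J_\Phi<\infty$, then*
$$\|v\,T_{\mathbf b}\vec f\|_q\le(C_qJ_\Phi)^k\,\phi(M)\prod_l\|u_lf_l\|_{p_l}.$$

Theorem 1 is the case $m=1$, $(r_0,r_1)=(\alpha,\beta)$.

*Proof.* Splitting the $b_i$ into real and imaginary parts costs a factor $C_q^k$ and does not increase $M$. So assume they are real, and let $z_i=(b_i,\nu_i):X\to\mathbb H$.

Take $N$ so large that all $f_l$ vanish outside $Y_N$. By monotone convergence, it suffices to bound the norm over $Y_N$ uniformly in $N$. The sets $z_i(Y_N)$ lie in a compact set $\mathcal K$. We keep only the finitely many terms of (3) that do not vanish on $\mathcal K^2$, so all sums below are finite.

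For $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_k)$ define
$$h_i=\sqrt{\nu_i}\;g_{\kappa_i}(z_i),\qquad w_l=v_l\prod_{i\in I_l}h_i,\qquad F_l=u_lf_l/w_l.$$
The function $F_l$ is in the domain of $T$, since $u_l/w_l$ is bounded on $Y_N$. Admissibility gives, for all $x,y\in X$,
$$\frac{h_i(x)}{h_i(y)}\le\frac{\rho_i(x,y)}{\nu_i(y)}\,\Phi(D_i(x,y)).$$
Multiplying these inequalities shows that
$$[\vec w]\le M. \tag{6}$$

For $x,y\in Y_N$, identity (3) reads
$$b_i(x)-b_i(y)=\sum_{\kappa_i}c_{\kappa_i}\,h_i(x)\,\frac{\nu_i(y)}{h_i(y)}\sum_ne_{\kappa_i,n}(z_i(x))\,e'_{\kappa_i,n}(z_i(y)).$$
By multilinearity, almost everywhere on $Y_N$,
$$v\,T_{\mathbf b}\vec f=\sum_{\boldsymbol\kappa}c_{\kappa_1}\cdots c_{\kappa_k}S_{\boldsymbol\kappa},\qquad S_{\boldsymbol\kappa}=\sum_{\mathbf n}\xi_{\mathbf n}\prod_{i=1}^ke_{\kappa_i,n_i}(z_i),$$
where
$$\xi_{\mathbf n}=w_1\cdots w_m\;T\Big(\Big(F_l\prod_{i\in I_l}e'_{\kappa_i,n_i}(z_i)\Big)_{l=1}^m\Big).$$
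At each point at most one $\mathbf n$ contributes to $S_{\boldsymbol\kappa}$. Hence $|S_{\boldsymbol\kappa}|\le\max_{\mathbf n}|\xi_{\mathbf n}|$.

Let $\epsilon_{i,n}$ be independent random signs. In any normed space, $|\xi|^q\le|\xi+\zeta|^q+|\xi-\zeta|^q$. Applying this once for each $i$ gives the Lévy-type inequality
$$\max_{\mathbf n}|\xi_{\mathbf n}|^q\le2^k\,\mathbb E\Big|\sum_{\mathbf n}\epsilon_{1,n_1}\cdots\epsilon_{k,n_k}\xi_{\mathbf n}\Big|^q .$$
The random sum equals
$$w_1\cdots w_m\,T\Big(\Big(F_l\prod_{i\in I_l}\chi_i\Big)_{l=1}^m\Big),\qquad \chi_i=\sum_n\epsilon_{i,n}\,e'_{\kappa_i,n}(z_i).$$
By disjointness, $|\chi_i|\le1$. Integrating, and using (H′) and (6), we obtain
$$\|S_{\boldsymbol\kappa}\|_q\le2^{k/q}\phi(M)\prod_l\|u_lf_l\|_{p_l}.$$
Finally, $\|\cdot\|_q^\tau$ is subadditive and $\sum_{\boldsymbol\kappa}(c_{\kappa_1}\cdots c_{\kappa_k})^\tau\le(CJ_\Phi^\tau)^k$. Summing over $\boldsymbol\kappa$ finishes the proof. ∎

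### 3.2. Theorem 1 contains (1)

Normalize so that $\|b\|_{\mathcal{BMO}}\le1$. Take $v=w$, $\Phi(t)=t$, and every $\nu_i$ equal to the constant $\Lambda=2k\eta'\Gamma$. The kernel defining $M$ is then
$$\frac{w(x)}{w(y)}\Big(1+\frac{|b(x)-b(y)|}{\Lambda}\Big)^{2k}\le\frac{w(x)}{w(y)}\exp\frac{|b(x)-b_B|+|b(y)-b_B|}{\eta'\Gamma}.$$
Hölder's inequality gives $M\le4^{1/(\eta'\Gamma)}[w]_\eta$. Since $u=\Lambda^kw$ and $k^k\le e^kk!$, we recover (1) up to a factor $C^k$.

### 3.3. Proof of Corollary 2

By homogeneity in $b$, it suffices to assume $\mathcal N_\eta\le A$ and prove the bound $C(\eta'+\log A)^{k/\tau}\phi(CA)$.

Take $\nu_i=(u/v)^{1/k}$ for all $i$, and drop the index $i$. The kernel $K=v(x)\rho(x,y)^k/u(y)$ satisfies
$$K\le2^k\max\Big(\frac{u(x)}{u(y)},\ \frac{v(x)}{v(y)},\ \frac{v(x)|b(x)-b(y)|^k}{u(y)}\Big).$$
Thus $\{K\}_\eta\le C_0A$, with $C_0=C_0(\alpha,\beta,k)\ge1$.

Let $\gamma=\min(\alpha,\beta)$. Since $K(x,y)K(y,x)=D(x,y)^{2k}$, the Cauchy–Schwarz inequality bounds the normalized $L^\gamma(B\times B)$ norm of $D^k$ by $C_0A$. Choose
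$$\Phi(t)=t^\varepsilon,\qquad \varepsilon=\frac{\gamma}{\Gamma(\eta'+\log A)}.$$
Then $\varepsilon\eta'\Gamma\le\gamma$, and Hölder's inequality gives
$$M\le\{K\}_\eta\,\{D^{k\varepsilon}\}_{\eta'}\le(C_0A)^{1+\varepsilon}\le eC_0^2A.$$
Also $J_\Phi\le C_q\varepsilon^{-1/\tau}$. Now apply Theorem 1. ∎

### 3.4. Proof of Theorem 5(a)

We run the triangular matrix argument of [10] in reverse. Multiplying $V(x)$ on the left by a unitary matrix changes none of the norms involved. By Gram–Schmidt we may therefore assume
$$V=\begin{pmatrix}v&vb\\0&u\end{pmatrix},\qquad\text{so that}\qquad VTV^{-1}=\begin{pmatrix}vTv^{-1}&v[b,T]u^{-1}\\0&uTu^{-1}\end{pmatrix},$$
where $u,v$ are weights. The upper triangular entries of $V(x)V(y)^{-1}$ are $v(x)/v(y)$, $v(x)(b(x)-b(y))/u(y)$ and $u(x)/u(y)$. So $[v]_\eta$, $\mathcal N_\eta$ and $[u]_\eta$ are at most $[V]_\eta$. Apply (H) to the diagonal entries and Corollary 2 to the remaining one. ∎

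## 4. Bloom's inequality

We keep the notation of §3.1. For $S\subset\{1,\dots,k\}$ let $\vec v^{\,S}=(v_l\,\nu_{S\cap I_l})_{l=1}^m$.

**Theorem 3′.** *Let $\mathscr B$ be divisible and assume (H′). Suppose that $\nu_i\in A_\infty$ for every $i$, and $[\vec v^{\,S}]<\infty$ for every $S$. Then*
$$\|v\,T_{\mathbf b}\vec f\|_q\lesssim\prod_i\|b_i\|_{BMO(\nu_i)}\prod_l\|u_lf_l\|_{p_l}.$$

The quantity $M$ is computed on one set $B$ at a time. We can therefore estimate it by the usual one-parameter stopping arguments (cf. [4]) inside $B$, even when $\mathscr B$ is a multi-parameter basis.

**Lemma 7.** *Let $\mathscr B$ be divisible. All bounds below are uniform over $B,Q\in\mathscr B$.*

*(a) If $w\in A_\infty$, then $\langle w\rangle_{\eta,B}\lesssim G_B(w)$ for some $\eta>1$.*

*(b) For $i$ in a finite set $I$, let $\nu_i\in A_\infty$ and $\|b_i\|_{BMO(\nu_i)}\le1$. Let $0<r<R$, and let $\sigma$ be a weight such that $\langle\sigma\nu_{I'}\rangle_{R,Q}\lesssim G_Q(\sigma\nu_{I'})<\infty$ for all $I'\subset I$. Then*
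$$\Big\langle\sigma\prod_{i\in I}\big(\nu_i+|b_i-(b_i)_B|\big)\Big\rangle_{r,B}\lesssim G_B(\sigma\nu_I).$$

*Proof.* Suppose that $d$ nonnegative integrable functions $h$ are attached to each cell $Q$ of $B$. Select the maximal cells $Q'\subset Q$ on which $h_{Q'}>2d\,h_Q$ for one of these functions. The selected cells cover at most half of $Q$. Each $h$ satisfies $h_{Q'}\le(2d/c)h_Q$ on the selected cells, and $h\le2d\,h_Q$ almost everywhere outside them.

Iterating from $\mathcal S_0=\{B\}$ gives generations $\mathcal S_n$. Their unions $O_n$ satisfy $\mu(O_n)\le2^{-n}\mu(B)$.

(a) Use the single function $h=w$. For $Q\in\mathcal S_n$ put
$$t=\frac{\mu(Q\setminus O_{n+1})}{\mu(Q)}\ge\frac12,\qquad \omega=\frac{w(Q\setminus O_{n+1})}{w(Q)}.$$
Jensen's inequality on the two parts of $Q$ gives
$$C^{-1}\le G_Q(w)/w_Q\le(\omega/t)^t(1-t)^{-(1-t)}\le2\omega^{1/2}.$$
So $\omega\ge\omega_0=(2C)^{-2}$, and hence $w(O_n)\le(1-\omega_0)^nw(B)$. On $O_n\setminus O_{n+1}$ we have $w\le2(2/c)^nw_B$. Summing over $n$ proves (a) whenever $(2/c)^{\eta-1}(1-\omega_0)<1$.

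(b) Use the functions $h=|b_i-(b_i)_Q|$, $i\in I$. Telescoping gives, almost everywhere on $B$,
$$|b_i-(b_i)_B|\lesssim\sum_{n\ge0}\gamma_{i,n},\qquad\gamma_{i,n}=\sum_{Q\in\mathcal S_n}G_Q(\nu_i)1_Q .$$
Expand the product in (b) and absorb the factors $\nu_i$ into $\sigma$, shrinking $I$ accordingly. It remains to estimate the functions $H_{\mathbf n}=\sigma\prod_{i\in I}\gamma_{i,n_i}$.

Choose $i$ with $n_i$ maximal. On each $Q\in\mathcal S_{n_i}$ the other factors $\gamma$ are constant, and
$$\int_Q(\sigma\gamma_{i,n_i})^R\lesssim\mu(Q)\,G_Q(\sigma\nu_i)^R\le\int_Q(\sigma\nu_i)^R .$$
So in the $L^R$ norm we may replace $\gamma_{i,n_i}$ by $\nu_i$. Repeating this with $\sigma\nu_i$ in place of $\sigma$, and so on, we get
$$\langle H_{\mathbf n}\rangle_{R,B}\lesssim\langle\sigma\nu_I\rangle_{R,B}\lesssim G_B(\sigma\nu_I).$$
Since $H_{\mathbf n}$ vanishes outside $O_{\max n_i}$, Hölder's inequality yields
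$$\langle H_{\mathbf n}\rangle_{r,B}\lesssim2^{-(1/r-1/R)\max n_i}\,G_B(\sigma\nu_I).$$
The $\min(1,r)$-th powers of these bounds are summable in $\mathbf n$. ∎

*Proof of Theorem 3′.* Normalize so that $\|b_i\|_{BMO(\nu_i)}\le1$. Put $\sigma_0=v$, $I_0=\{1,\dots,k\}$, and $\sigma_l=1/u_l$ for $l\ge1$.

The $m+1$ weights averaged in $[\vec v^{\,S}]$ are $\sigma_0\nu_S$ and $\sigma_l\nu_{I_l\setminus S}$, $1\le l\le m$. Their product is $1$. Hence their logarithms are integrable on each $Q\in\mathscr B$, and their geometric means have product $1$. Since $G_Q\le\langle\cdot\rangle_{r,Q}$ for every $r>0$, varying $S$ gives
$$\langle\sigma_l\nu_I\rangle_{r_l,Q}\lesssim G_Q(\sigma_l\nu_I)\qquad(0\le l\le m,\ I\subset I_l). \tag{7}$$
By Lemma 7(a), there is $\eta>1$ such that (7) holds with $\eta^2r_l$ in place of $r_l$.

Fix $B$ and let $a_i=\nu_i+|b_i-(b_i)_B|$. Then $\rho_i(x,y)\le a_i(x)+a_i(y)$, so
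$$K_0\le\sum_S\Big(\sigma_0\prod_{i\in S}a_i\Big)(x_0)\prod_{l=1}^m\Big(\sigma_l\prod_{i\in I_l\setminus S}a_i\Big)(x_l).$$
Apply Lemma 7(b) to each factor, with $r=\eta r_l$ and $R=\eta^2r_l$. For each $S$ the resulting geometric means multiply to $1$. Thus $\{K_0\}_\eta\lesssim1$.

Next, $\nu_i^{-1}=\sigma_0\prod_{l\ge1}\sigma_l\nu_{I_l\setminus\{i\}}$. By (7) and Hölder's inequality,
$$\langle\nu_i^{-1}\rangle_{t,B}\lesssim G_B(\nu_i)^{-1},\qquad \frac1t=\sum_{l=0}^m\frac1{r_l}.$$
Also $\langle a_i\rangle_{1,B}\le2(\nu_i)_B\lesssim G_B(\nu_i)$. Hence the $D_i$ are uniformly bounded in the normalized spaces $L^\delta(B\times B)$, where $1/\delta=1+1/t$.

Take $\Phi(s)=s^\varepsilon$ with $0<k\varepsilon\eta'\max_lr_l\le\delta$. Hölder's inequality gives $M\lesssim\{K_0\}_\eta\lesssim1$, and Theorem 1′ applies. ∎

*Proof of Theorem 3.* Here $v^S=v^{1-\vartheta}u^\vartheta$ with $\vartheta=\sum_{i\in S}\vartheta_i$. So $[v^S]\le[v]^{1-\vartheta}[u]^\vartheta$, and Theorem 3′ applies. If $1/\alpha+1/\beta\le1$, then
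$$(u/v)_B\le\langle u\rangle_{\alpha,B}\langle v^{-1}\rangle_{\beta,B}\le[u][v]\,G_B(u/v).$$
Jensen's inequality then gives $\nu_i\in A_\infty$. ∎

## 5. The counterexamples

In this section $p=q=\alpha=\beta=2$, and all operators are linear.

### 5.1. A family of bases

Let $Z$ be countable, and let $\Lambda:Z\times Z\to[1,\infty)$ be symmetric. Let $X$ be the disjoint union of unit intervals $C_n$, $n\in Z$. Let $\mathscr B$ consist of all sets
$$C_n\cup E,\qquad E\subset C_m,\quad|E|=\Lambda(m,n)^{-2},\quad m,n\in Z.$$
Taking $m=n$ shows that $C_n\in\mathscr B$. We identify functions on $Z$ with functions that are constant on each $C_n$. A matrix $\mathsf t$ defines the operator $Tf=\sum_{m,n}\mathsf t_{mn}f_{C_n}1_{C_m}$ on $L^2$ functions supported in finitely many intervals.

**Lemma 8.** *(a) If $K(n,n)=1$ and $K(m,n)^\eta\le\Lambda(m,n)$ for all $m,n$, then $\{K\}_\eta^{2\eta}\le3$.*

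*(b) Suppose that $\|W\mathsf tW^{-1}\|_{\ell^2\to\ell^2}\le CA$ whenever $A\ge1$ and*
$$W:Z\to2^{\mathbb Z},\qquad W_m\le A\,\Lambda(m,n)\,W_n\quad\text{for all }m,n. \tag{8}$$
*Then $T$ satisfies (H) with $\phi(t)=C't^2$.*

*Proof.* (a) For $m\ne n$, the average of $K^{2\eta}$ over $B\times B$ is at most $(3+|E|^2)/(1+|E|)^2\le3$. For $m=n$ it equals $1$.

(b) Let $W_n=\|w\|_{L^2(C_n)}$. Then
$$1/W_n\le\|w^{-1}\|_{L^2(C_n)}\le[w]/W_n.$$
Choose $E\subset C_m$ of the prescribed measure with $\int_Ew^2\ge|E|W_m^2$. Testing $[w]$ on $C_n\cup E$ gives $W_m\le2[w]\Lambda(m,n)W_n$. Rounding $W$ to powers of two, we conclude that $\|W\mathsf tW^{-1}\|\lesssim[w]$. Since $W_n|f_{C_n}|\le[w]\,\|wf\|_{L^2(C_n)}$, the claim follows. ∎

### 5.2. Proof of Theorem 4

Take $Z=\{0,1,2,\dots\}$, $b(n)=n$ and $\Lambda(m,n)=\Omega(1+|m-n|)$. The kernel defining $M$ is $\Lambda$, so $M\le\sqrt3$ by Lemma 8(a).

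Let $I$ range over the dyadic intervals of $Z$ with $|I|\ge2$, and let $I_-,I_+$ be the left and right halves of $I$. Define
$$\mathsf t_{mn}=\sum_I\frac{1_{I_+}(m)\,1_{I_-}(n)}{|I|\,\Omega(|I|)}.$$
We have $\sum_{m\in I_+,\,n\in I_-}(m-n)=|I|^3/8$. So for $J_0=[0,2^N)$,
$$\frac{\langle[b,T]1_{J_0},1_{J_0}\rangle}{|J_0|}=\frac18\sum_{j=1}^N\frac1{\Phi(2^j)}.$$
This tends to infinity because $J_\Phi=\infty$. Hence $[b,T]$ is unbounded.

It remains to check the hypothesis of Lemma 8(b). Let $W$ satisfy (8), and let $f,g\ge0$ be sequences. It suffices to bound, uniformly in $N$,
$$\sum_{I\subset J_0}\frac1{|I|\,\Omega(|I|)}\Big(\sum_IWg\Big)\Big(\sum_If/W\Big).$$
Put $P_I=\max_IW$ and $Q_I=\max_IW^{-1}$. Then $P_IQ_I\le A\,\Omega(|I|)$.

Call a dyadic $J\subset J_0$ a *top of the first kind* if $J=J_0$, or if $P_J$ is smaller than the value of $P$ on the parent of $J$. Among the other intervals, call $J$ a *top of the second kind* if $Q_J$ is smaller than the value of $Q$ on its parent. Assign each $I$ to the smallest top $J$ containing it. Then $(P_I,Q_I)=(P_J,Q_J)$. Since $\Omega(2t)\ge2\Omega(t)$, for each $m\in J$ we have
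$$\sum_{I\ni m,\ I\text{ assigned to }J}\frac1{\Omega(|I|)}\le\frac{2A}{P_JQ_J}.$$
Let $\mathcal M$ be the dyadic maximal operator. The intervals assigned to $J$ contribute at most
$$2A\sum_{m\in J}\frac{W_m}{P_J}\,g_m\,\mathcal Mf(m).$$
For the tops of the first kind containing $m$, the numbers $P_J$ are distinct powers of two, all at least $W_m$. These tops therefore contribute at most $4A\langle g,\mathcal Mf\rangle$ in total. Symmetrically, the tops of the second kind contribute at most $4A\langle f,\mathcal Mg\rangle$. Since $\mathcal M$ is bounded on $\ell^2$, we get $\|W\mathsf tW^{-1}\|\le CA$. ∎

**Remark.** The same basis with $\Phi(t)=t$ shows that Theorem 1 is strictly stronger than (1) even without weights. There $M\le\sqrt3$ and $J_\Phi<\infty$, but $b\notin\mathcal{BMO}$, because $|E|$ decays only polynomially in $|m-n|$.

### 5.3. Proof of Theorem 5(b)

The construction is suggested by the point–line averaging argument in Lafforgue's work on strong property (T) [16].

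Fix an integer $R\ge100$ and let $S=R^{3/2}$. For $\sigma\in\{R,S\}$, let $U_\sigma$ be the operator on $L^2([0,R)\times\mathbb R)$ with kernel
$$\big((a,c),(a',c')\big)\mapsto(R\sigma)^{-1}\,1_{[\sigma,2\sigma]}(c+c'+aa').$$
Its row and column integrals equal $1$, so $\|U_\sigma\|\le1$. With $\psi=1_{[1,2]}$, the Fourier transform in $c$ gives
$$\widehat{U_\sigma f}(a,\xi)=\hat\psi(\sigma\xi)\,\frac1R\int_0^Re^{iaa'\xi}\hat f(a',-\xi)\,da'.$$
Since $|\hat\psi(S\xi)-\hat\psi(R\xi)|\le2\min(1,S|\xi|)$, Plancherel's theorem yields
$$\|U_S-U_R\|\lesssim\sup_{\xi\neq0}\frac{\min(1,S|\xi|)}{R|\xi|^{1/2}}=R^{-1/4}.$$

Let $\mathsf t^\sigma_{mn}=\langle U_\sigma1_n,1_m\rangle\ge0$, where $m,n$ are unit lattice squares of the strip. Index the rows and the columns by two disjoint copies $Z_R^+$ and $Z_R^-$ of the set of squares. Then
$$\|\mathsf t^S-\mathsf t^R\|\lesssim R^{-1/4},\qquad\|\mathsf t^S\|=1. \tag{9}$$
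For the lower bound on $\|\mathsf t^S\|$, test on $[0,R)\times[-N,N)$ and let $N\to\infty$.

Let $E_{ij}$ be the $3\times3$ matrix units. For $m\in Z_R^+$ and $n\in Z_R^-$ with lower left corners $(a,c)$ and $(a',c')$, define
$$V_m=R^{1/2}(\mathrm{Id}+aE_{12}+cE_{13}),\qquad V_n^{-1}=\mathrm{Id}+a'E_{23}+c'E_{13}.$$
With $\Delta=c+c'+aa'$, we compute
$$V_mV_n^{-1}=R^{1/2}\big(\mathrm{Id}+aE_{12}+a'E_{23}+\Delta E_{13}\big),$$
$$V_nV_m^{-1}=R^{-1/2}\big(\mathrm{Id}-aE_{12}-a'E_{23}+(aa'-\Delta)E_{13}\big).$$
Let $Z$ be the disjoint union of all the sets $Z_R^\pm$, and for all $m,n\in Z$ put
$$\Lambda(m,n)=\max\big(\|V_mV_n^{-1}\|,\|V_nV_m^{-1}\|\big)^\eta.$$
By Lemma 8(a), $[V]_\eta<\infty$.

If $\mathsf t^\sigma_{mn}\ne0$, then $\sigma-3R\le\Delta\le2\sigma$. Consequently
$$\Lambda\lesssim R^{3\eta/2}\ \text{ on the support of }\mathsf t^R,\qquad\Lambda\lesssim R^{2\eta}\ \text{ on the support of }\mathsf t^S. \tag{10}$$
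Moreover, on the support of $\mathsf t^S$, the $(1,3)$ entry of $V_mV_n^{-1}$ is at least $R^{1/2}S/2=R^2/2$. By positivity and (9),
$$\|V\mathsf t^SV^{-1}\|\ge R^2/2. \tag{11}$$

Now let $W$ satisfy (8). For $h\in\mathbb Z$, let $\Pi_h\mathsf t$ be obtained from a matrix $\mathsf t$ by keeping only the entries with $W_m=2^hW_n$. It is a direct sum of blocks of $\mathsf t$, so $\|\Pi_h\mathsf t\|\le\|\mathsf t\|$. Also $W\mathsf t^SW^{-1}=\sum_h2^h\Pi_h\mathsf t^S$. By (8), (9) and (10):

- $\|\Pi_h\mathsf t^S\|\le1$ for every $h$.
- If $2^h>CAR^{3\eta/2}$, then $\Pi_h\mathsf t^R=0$, and so $\|\Pi_h\mathsf t^S\|\lesssim R^{-1/4}$.
- If $2^h>CAR^{2\eta}$, then $\Pi_h\mathsf t^S=0$.

Summing in $h$ gives
$$\|W\mathsf t^SW^{-1}\|\lesssim A\big(R^{3\eta/2}+R^{2\eta-1/4}\big)\lesssim AR^{2\eta-1/4}.$$

Let $\mathsf t=\bigoplus_RR^{1/4-2\eta}\,\mathsf t^S$. By Lemma 8(b), the associated operator $T$ satisfies (H). By (11), $\|VTV^{-1}\|\ge\frac12R^{9/4-2\eta}$ for every $R$. Since $\eta<9/8$, the operator $VTV^{-1}$ is unbounded. ∎
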